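\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{section}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mc}{\mathcal}
\newcommand{\ddbar}{i\partial\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Contact Manifolds beyond the K\"ahler Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We extend the structure theorem of Kebekus, Peternell, Sommese and
  Wi\'sniewski to contact manifolds which need be neither K\"ahler nor
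  compact. In the first part we prove that a complex contact manifold
  $X$ is Fano with $b_2=1$ or of the form $\P(T_Y)$ if and only if it
  carries a maximal unsplit family of rational curves on which $K_X$
  is negative. The main tool is a contraction theorem valid on all
  complex manifolds. In the second part we classify the compact
  pluriclosed contact manifolds which contain a $K_X$-negative
  rational curve. We also treat K\"ahler manifolds which are weakly
  pseudoconvex or have bounded geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a connected complex manifold of dimension $2n+1\geq 3$. A
\emph{contact structure} on $X$ is a surjection $\theta:T_X\to L$ onto
a line bundle such that $\theta\wedge(d\theta)^n$ vanishes nowhere.
Equivalently, $d\theta$ induces a non-degenerate $L$-valued form on
$F=\ker\theta$. One then has $-K_X=(n+1)L$. For every complex manifold
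$Y$ of dimension $n+1$, the bundle $p:\P(T_Y)\to Y$ of one-dimensional
quotients of $T_Y$ has the contact structure
$$
\theta_Y:\ T_{\P(T_Y)}\xrightarrow{\ dp\ }p^*T_Y\longrightarrow
\O_{\P(T_Y)}(1).
$$

Kebekus, Peternell, Sommese and Wi\'sniewski \cite[thm.~1.1]{KPSW00}
proved that a projective contact manifold whose canonical bundle is
not nef is either Fano with $b_2=1$ or of the form $\P(T_Y)$. Demailly
\cite{Dem02} showed that the assumption on $K_X$ always holds. The
Fano case has recently been settled: these manifolds are adjoint
varieties of simple Lie algebras \cite{OAI26,HLW26}, see also
\cite{Fu26}. Liu \cite{Liu26} extended the structure theorem to
compact K\"ahler manifolds. For threefolds which are bimeromorphic to
K\"ahler manifolds we refer to \cite{FP11,BP12}.

Since $Y$ can be any complex manifold, the conclusion of the structure
theorem involves neither a K\"ahler metric nor compactness. This paper
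determines exactly when it holds. A family of rational curves is
called \emph{maximal} if it is an irreducible component of the space
of all rational curves in $X$, and \emph{unsplit} if its universal
curve is proper over $X$; see definition~\ref{def:family}. In
section~\ref{sec:unsplit} we prove:

\begin{thm}\label{thm:main}
  Let $X$ be a complex contact manifold, not necessarily compact or
  K\"ahler. The following conditions are equivalent.
  \begin{enumerate}
  \item Either $X$ is a projective Fano manifold with $b_2(X)=1$, or
    $X$ is isomorphic, as a contact manifold, to $\P(T_Y)$ for a
    complex manifold $Y$.
  \item There is a maximal unsplit family of rational curves
    $\ell\subset X$ with $K_X\cdot\ell<0$.
  \end{enumerate}
  If $X$ is compact, they are also equivalent to:
  \begin{enumerate}
  \setcounter{enumi}{2}
  \item There is a rational curve $C\subset X$ with $K_X\cdot C<0$
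    whose deformations have bounded area, i.e.~the connected component
    of the cycle space which contains $[C]$ is compact.
  \end{enumerate}
\end{thm}

The proof in \cite{KPSW00} starts from the contraction of an extremal
ray, and the proof in \cite{Liu26} from the rationally connected
quotient of a K\"ahler manifold. Neither is at our disposal. Instead
we show in theorem~\ref{thm:contraction} that, on any complex
manifold, an unsplit family with equidimensional evaluation map can be
contracted, and that the smooth fibers of the contraction are
automatically projective. The contact structure provides the
equidimensionality.

In section~\ref{sec:pluriclosed} we consider \emph{pluriclosed}
manifolds, i.e.~those which admit a Hermitian form $\omega$ with
$\partial\bar\partial\omega=0$. This class contains all K\"ahler
manifolds and all compact complex surfaces.

\begin{thm}\label{thm:pluriclosed}
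  The compact pluriclosed contact manifolds $X$ which contain a
  rational curve $C$ with $K_X\cdot C<0$ are exactly the Fano contact
  manifolds with $b_2=1$ and the manifolds $\P(T_Y)$, where $Y$ is
  compact and pluriclosed.
\end{thm}

If $X$ is projective and $K_X$ is not nef, then $C$ exists by Mori's
theorem. If $X$ is compact K\"ahler, it exists by \cite{Dem02} and
\cite{Ou25}. The base of a projective bundle inherits projectivity or
the K\"ahler property from the total space, so the theorems of
\cite{KPSW00} and \cite{Liu26} are special cases. In contrast to the
K\"ahler case, the assumption on $K_X$ cannot be dropped from
theorem~\ref{thm:pluriclosed}. Nor can ``pluriclosed'' be replaced by
``balanced''. See examples~\ref{ex:CE} and~\ref{ex:twistor}. We leave
one question open.

\begin{problem}
  Does theorem~\ref{thm:pluriclosed} remain true if $C$ is allowed to
  have any genus?
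\end{problem}

Section~\ref{sec:open} deals with non-compact manifolds.

\begin{thm}\label{thm:open}
  Let $X$ be a non-compact K\"ahler contact manifold containing a
  rational curve $C$ with $K_X\cdot C<0$. Assume that one of the
  following holds:
  \begin{enumerate}
  \item the metric is complete, with bounded curvature and positive
    injectivity radius;
  \item $X$ has a continuous plurisubharmonic exhaustion function.
  \end{enumerate}
  Then $X\cong\P(T_Y)$ for a complex manifold $Y$.
\end{thm}

The classification of Fano contact manifolds is not used in the proofs
of these theorems.

\section{Contact manifolds with an unsplit family of rational curves}
\label{sec:unsplit}

\begin{notation}
  Complex spaces are reduced and have countable topology. Fibers and
  fiber products are given the reduced structure, and curves are
  compact. We write $M$ for an arbitrary connected complex manifold of
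  dimension $N$, and keep the letter $X$ for contact manifolds. Areas
  and volumes refer to a Hermitian metric.
\end{notation}

\subsection{Preliminaries, cycles and families of rational curves}

We first collect the standard results which we need. None of them
requires a K\"ahler metric. Let $\mc C_k(M)$ be the Barlet space of
compact effective $k$-cycles in $M$.

\begin{fact}[\cite{Bar75,Lie78}]\label{fact:barlet}
  The integral of a continuous form is a continuous function on
  $\mc C_k(M)$. A closed subset of $\mc C_k(M)$ is compact if and only
  if its members have bounded volume and lie in a fixed compact subset
  of $M$.

  Let $S$ be a normal space and $R\subset S\times M$ an irreducible
  analytic set, proper and surjective over $S$, whose fibers $R_s$
  have pure dimension $k$. Then there is a holomorphic map
  $\chi:S\to\mc C_k(M)$ such that $\chi(s)$ has support $R_s$ for all
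  $s$, and is reduced for general $s$.
\end{fact}

\begin{fact}[\cite{Gro85}]\label{fact:gromov}
  Let $f_j:\P_1\to M$ be non-constant holomorphic maps of bounded area
  with images in a fixed compact set. After passing to a subsequence,
  the cycles $(f_j)_*[\P_1]$ converge to a cycle whose components are
  rational curves. If this cycle is reduced and irreducible, then,
  after reparametrization, a subsequence of the $f_j$ converges to its
  normalization.
\end{fact}

\begin{fact}[\cite{Gra62}]\label{fact:grauert}
  A line bundle on a compact complex space is ample if, on every
  irreducible subspace of positive dimension, some positive power has
  a section which vanishes somewhere but not identically.
\end{fact}

We also recall that a compact space which maps to a projective one is
itself projective as soon as it carries a line bundle which is ample
on all fibers.

\begin{defn}\label{def:family}
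  A \emph{family of rational curves} on $M$ consists of an irreducible
  normal space $H$, a $\P_1$-bundle $\pi:U\to H$ and a holomorphic map
  $e:U\to M$. We require that $e$ maps each fiber $\pi^{-1}(h)$
  birationally onto a curve $\ell_h$, and that $h\mapsto\ell_h$ is
  finite-to-one. The family is \emph{unsplit} if $e$ is proper. It is
  \emph{equidimensional} if all non-empty fibers of $e$ have pure
  dimension $\dim U-N$.
\end{defn}

The maps $f:\P_1\to M$ which are birational onto their images form a
complex space $\Hom_{\rm bir}(\P_1,M)$, see \cite{Dou66}. Each of its
irreducible components through $[f]$ has dimension at least
$\chi(f^*T_M)$. The group $\Aut(\P_1)$ acts freely and properly on the
normalization of a component, and the quotient \cite{Hol63} is a
family of rational curves; compare \cite[II.2]{Kol96}. The families
obtained in this way are called \emph{maximal}. They satisfy
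\begin{equation}\label{eq:lower}
  \dim U-N\ \geq\ -K_M\cdot\ell_h-2 .
\end{equation}

\subsection{Curves through a fixed point}

The next lemma is the source of all projectivity in this paper. It
also yields Mori's bend-and-break. In the K\"ahler case, the latter is
deduced in \cite[\S 2]{Liu26} from Fujiki's theorem that the cycles
through a point form a Moishezon space.

\begin{lem}\label{lem:ample}
  Let $H$ be an unsplit family on $M$ and $x\in M$. Then the relative
  canonical bundle $K_{U/H}$ is ample on $e^{-1}(x)$. If $y\neq x$,
  then $e^{-1}(x)\times_H e^{-1}(y)$ is finite.
\end{lem}
\begin{proof}
  Let $T\subset e^{-1}(x)$ be an irreducible subspace of positive
  dimension. The $\P_1$-bundle $P=T\times_HU$ over $T$ has a
  tautological section $\sigma$, with conormal bundle $K_{U/H}|_T$.
  The evaluation map $e_P:P\to M$ contracts $\sigma$ to $x$. Choose
  coordinates centered at $x$. One of them pulls back to a function
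  $g$ near $\sigma$ which vanishes along $\sigma$ to a finite order
  $k\geq1$. Its leading term is a non-zero section of
  $K_{U/H}^{\otimes k}|_T$.

  Suppose that this section has no zero. Then, for small $c\neq0$, the
  level set $\{g=c\}$ near $\sigma$ is a compact $k$-sheeted covering
  of $T$. It is mapped into the coordinate chart, hence to a finite
  set. Thus the general fiber of $e_P$ has dimension $\dim T$, and
  $e_P(P)$ is an irreducible curve. It follows that $\pi(T)$ is a
  point. This is impossible, as $e$ contracts no fiber of $\pi$. The
  first assertion now follows from fact~\ref{fact:grauert}.

  Next, suppose that $T\subset e^{-1}(x)\times_He^{-1}(y)$ is
  irreducible of positive dimension. It is compact, and finite over
  both factors. The bundle $T\times_HU$ has two disjoint sections.
  Their conormal bundles are dual to each other, and both are ample by
  the first assertion. This is a contradiction.
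\end{proof}

\subsection{Rational curves on contact manifolds}

The following is the analytic form of \cite[prop.~2.9]{KPSW00}. We
derive it from the observation, due to Kebekus \cite{Keb01}, that the
curves of $L$-degree one through a point sweep out an integral variety
of $F$.

\begin{prop}\label{prop:equi}
  Let $H$ be a maximal unsplit family on a contact manifold $X$, with
  $K_X\cdot\ell_h<0$. Then $H$ is equidimensional.
\end{prop}
\begin{proof}
  Put $d=L\cdot\ell_h\geq 1$, and let $T$ be an irreducible component
  of a fiber $e^{-1}(x)$. By (\ref{eq:lower}),
  $$
  \dim T\ \geq\ \dim U-\dim X\ \geq\ (n+1)d-2 .
  $$
  It is therefore enough to show that $P=T\times_HU$ has dimension at
  most $(n+1)d-1$. By lemma~\ref{lem:ample}, the map $e_P:P\to X$ has
  finite fibers over $X\setminus\{x\}$. Hence $\dim P\leq 2n+1$, which
  settles the case $d\geq2$.

  Let $d=1$. Over a small open subset $B$ of the smooth locus of $T$
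  write $P=B\times\P_1$, with coordinates $(b,z)$, in such a way that
  $e_P(b,0)=x$. The form $e_P^*\theta$ vanishes on each
  $\{b\}\times\P_1$, because $H^0(\P_1,\Omega^1(1))=0$. Thus
  $$
  e_P^*\theta=\sum a_j(b,z)\,db_j ,
  $$
  where each $a_j(b,\cdot)$ is a section of a line bundle of degree
  one. Trivialize $L$ near $x$. Since $de_P(\partial_{b_j})=0$ along
  $z=0$, we have
  $$
  a_j(b,0)=0\quad\text{and}\quad
  \partial_za_j(b,0)=(e_P^*d\theta)(\partial_z,\partial_{b_j})|_{z=0}=0 .
  $$
  Hence $a_j=0$. So $e_P^*\theta=0$, and at each point of
  $B\times\P_1$ the image of $de_P$ is an isotropic subspace of $F$.
  As $e_P$ is an immersion at a general point, we obtain
  $\dim P\leq n$.
\end{proof}

\subsection{Contractions of equidimensional families}

Call two points of $M$ \emph{$H$-equivalent} if they are joined by a
chain of curves $\ell_h$. Quotients by such relations go back to
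Campana \cite{Cam81}; see also \cite[IV.4]{Kol96}, where open
relations are studied. In general these quotients are only
meromorphic. For projective varieties, criteria for their regularity
are found in \cite{BCD07} and \cite{Kan19}. The following statement
needs no assumption on $M$.

\begin{thm}\label{thm:contraction}
  Let $H$ be an unsplit equidimensional family of rational curves on a
  connected complex manifold $M$. Then there is a proper surjective
  holomorphic map $\phi:M\to Y$ onto a normal space whose fibers $M_y$
  are the $H$-equivalence classes. Moreover:
  \begin{enumerate}
  \item All fibers are irreducible of the same dimension $f$, and
    $M\times_YM$ is irreducible.
  \item There is a holomorphic map $\chi:Y\to\mc C_f(M)$ of the form
    $\chi(y)=a(y)[M_y]$, where the positive integer $a(y)$ is $1$ on a
    dense subset of $Y$.
  \item Every fiber which is a manifold is projective.
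  \end{enumerate}
\end{thm}

\begin{proof}
  By Remmert's open mapping theorem, $e$ is open. Being proper, it is
  also surjective. We will use that every base change of an open map
  is open.

  \subsubsection*{Step 1: spaces of chains}
  Put $Z_1=U\times_HU$, and let $s,t:Z_1\to M$ be the two evaluation
  maps. They are proper and open, and their fibers have pure dimension
  $m=\dim U-N+1$. Define $Z_{k+1}=Z_k\times_{t,M,s}Z_1$. This is the
  space of chains of length $k+1$, and we again write $s$ and $t$ for
  the initial and the terminal point. Both maps are proper and open.

  Let $Z_k(x)$ be the fiber of $s:Z_k\to M$ over $x$, and
  $Z_0(x)=\{x\}$. The map $Z_{k+1}(x)\to Z_k(x)$ is open with fibers
  of pure dimension $m$. It is composed of a $\P_1$-bundle and a base
  change of $e$. By lemma~\ref{lem:ample}, each of these two maps
  carries a line bundle which is ample on its fibers. Induction gives:
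  \begin{equation}\label{eq:chains}
    Z_k(x)\ \text{is projective of pure dimension $km$, for every }
    x\in M .
  \end{equation}
  Reversing the chains, we see that the same holds for the fibers of
  $t$.

  \subsubsection*{Step 2: the classes are irreducible and compact}
  Let $T\subset M$ be an irreducible compact analytic set. Suppose
  that some $\ell_h$ meets $T$ without being contained in it. Choose
  an irreducible component $T'$ of $e^{-1}(T)$ with $h\in\pi(T')$.
  Since $e^{-1}(T)\to T$ is open, we have $e(T')=T$. Therefore
  $e(\pi^{-1}(\pi(T')))$ is an irreducible compact analytic set which
  strictly contains $T$.

  Starting from $T=\{x\}$, this can be repeated at most $N$ times. The
  final set is the equivalence class $[x]$. In particular, with
  $Z=Z_N$, we have $[x]=t(Z(x))$. The equivalence relation
  $R\subset M\times M$ is thus the image of the proper map
  $g=(s,t):Z\to M\times M$. It is analytic, and proper over $M$.

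  \subsubsection*{Step 3: the quotient}
  The function $x\mapsto\dim[x]$ is upper semicontinuous, as $R\to M$
  is proper. On the other hand, (\ref{eq:chains}) gives
  $$
  \dim[x]=Nm-\min_{z\in Z(x)}\dim_zg^{-1}(g(z)).
  $$
  For every $j$, the set of $z$ with $\dim_zg^{-1}(g(z))\leq j$ is open
  in $Z$, and so is its image under $s$. Hence $\dim[x]$ is also lower
  semicontinuous. It is therefore a constant $f$.

  Some irreducible component of $R$ has dimension $N+f$ and maps onto
  $M$. Its fibers have dimension at least $f$ and lie in the
  irreducible sets $[x]$, so this component is all of $R$.

  By fact~\ref{fact:barlet} there is a holomorphic map
  $M\to\mc C_f(M)$ which sends $x$ to a positive multiple of $[x]$,
  and a general $x$ to $[x]$ itself. This map is constant on each
  class, because classes are connected and the multiples of a cycle
  form a discrete set. It is proper, because $x$ lies in the support
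  of its image. Its Stein factorization $\chi\circ\phi$ has properties
  (1) and (2).

  \subsubsection*{Step 4: projectivity}
  Let $G$ be a class which is a manifold. By (\ref{eq:chains}) it is
  the image of a projective variety, and hence Moishezon. By
  \cite[thm.~7.3]{Art70} we may regard $G$ as a smooth proper
  algebraic space, and holomorphic maps from projective varieties to
  $G$ are algebraic. Kleiman's criterion \cite[chap.~IV]{Kle66} says
  that a smooth complete variety is projective if each of its finite
  subsets lies in an affine open set. It is therefore enough to find
  an affine neighborhood of any given finite set $\Sigma\subset G$;
  this will also show that $G$ is a scheme.

  Put $r=Nm-f$. For $y\in\Sigma$, the fiber $t^{-1}(y)\subset Z$ has
  dimension $r+f$ and is mapped into $G$ by $s$. Hence
  $\dim g^{-1}(x,y)\leq r$ for general $x\in G$. Fix an $x\in G$ for
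  which this holds for all $y\in\Sigma$, and an irreducible component
  $Z'$ of $Z(x)$ with $t(Z')=G$. Then $Z'$ is projective of dimension
  $r+f$. All fibers of $Z'\to G$ have dimension at least $r$, with
  equality over $\Sigma$.

  The intersection of $Z'$ with $r$ general hyperplanes has dimension
  $f$, meets every fiber, and is finite over $\Sigma$. Let $W$ be an
  irreducible component of it which maps onto $G$. The map
  $\tau=t|_W:W\to G$ is finite over a Zariski neighborhood $G^0$ of
  $\Sigma$.

  Choose a hypersurface section $A\subset W$ which contains
  $\tau^{-1}(G\setminus G^0)$ and avoids the finite set
  $\tau^{-1}(\Sigma)$. Put $G'=G\setminus\tau(A)$, so that
  $\Sigma\subset G'\subset G^0$. The set $\tau(A)\cap G^0$ has pure
  codimension one in the smooth space $G^0$, and is thus a Cartier
  divisor. Consequently $\tau^{-1}(G')$ is the complement of an
  effective Cartier divisor in the affine variety $W\setminus A$. It
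  is therefore affine. Finally, by Chevalley's theorem
  \cite[III.4.1]{Knu71}, a separated noetherian algebraic space which
  receives a finite surjective map from an affine scheme is an affine
  scheme. So $G'$ is affine.
\end{proof}

For projective manifolds we will use the following complement.

\begin{fact}[{\cite[IV.3.13.3]{Kol96}}]\label{fact:numerical}
  Let $H$ be an unsplit family on a projective manifold $M$. Then
  every curve contained in an $H$-equivalence class is numerically
  equivalent in $M$ to a multiple of $\ell_h$.
\end{fact}

\subsection{Contractions of contact manifolds. Proof of
  theorem~\ref{thm:main}}

We begin with an elementary lemma.

\begin{lem}\label{lem:Pn}
  A holomorphic map from $\P_n$ to a complex space which contracts an
  irreducible curve $\Gamma$ is constant.
\end{lem}
\begin{proof}
  Fix $a\in\Gamma$. If $\gamma\in\Aut(\P_n)$ fixes $a$ and is close to
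  the identity, then $\gamma(\Gamma)$ is mapped into a Stein open set,
  hence to the image of $a$. These curves cover a non-empty open
  subset of $\P_n$.
\end{proof}

Now assume condition (2) of theorem~\ref{thm:main}, and let $H$ be the
given family. By proposition~\ref{prop:equi} and
theorem~\ref{thm:contraction} it has a contraction $\phi:X\to Y$.

To identify the general fiber we use Wahl's theorem, as in
\cite[prop.~2.11]{KPSW00}. That theorem \cite{Wah83} states that a
projective manifold $G$ with an ample line bundle $A$ and a non-zero
map $A\to T_G$ satisfies $(G,A)\cong(\P_k,\O(1))$ or $(\P_1,\O(2))$.
We do not yet know that $L$ is ample on the fibers of $\phi$, so we
contract a second time. The comparison of the resulting contractions
is similar to an argument in \cite[\S 3]{Liu26}.

\begin{prop}\label{prop:fiber}
  If $\dim Y>0$, then a general fiber $G$ of $\phi$ satisfies
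  $(G,L|_G)\cong(\P_n,\O(1))$.
\end{prop}
\begin{proof}
  We may assume that $y=\phi(G)$ is a smooth point and that $\phi$ is
  a submersion along $G$. Then $G$ has trivial normal bundle, and it
  is projective by theorem~\ref{thm:contraction}. It is covered by
  curves of positive $L$-degree, so $H^0(G,L^*|_G)=0$.

  A non-zero cotangent vector at $y$ pulls back to a non-zero section
  of $\Omega^1_X|_G$. The kernel of $\Omega^1_X\to F^*$ is $L^*$, so
  this section has non-zero image in $F^*|_G\cong(F\otimes L^*)|_G$.
  We obtain a non-zero map $L|_G\to T_X|_G$. Its projection to the
  trivial normal bundle vanishes. It is thus a map
  $$
  \beta:L|_G\to T_G .
  $$

  Let $H_1,\dots,H_k$ be the normalizations of the irreducible
  components of the compact space $\pi(e^{-1}(G))$. Since
  $e^{-1}(G)\to G$ is open with fibers of constant dimension, each
  $H_i$ is an unsplit equidimensional family on $G$. Let $\phi_i$ be
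  its contraction, and $G_i$ the fiber of $\phi_i$ through a general
  point $x\in G$.

  Then $G_i$ is smooth with trivial normal bundle in $G$. By
  fact~\ref{fact:numerical}, the bundle $L|_{G_i}$ is numerically a
  positive multiple of the restriction of an ample bundle on $G$.
  Hence it is ample, and $\beta$ restricts to a non-zero map
  $L|_{G_i}\to T_{G_i}$. Adjunction gives $-K_{G_i}=(n+1)L|_{G_i}$, so
  Wahl's theorem shows that $(G_i,L|_{G_i})\cong(\P_n,\O(1))$.

  Every $G_i$ contains the germ at $x$ of the integral curve of
  $\beta$. Thus $G_1\cap G_i$ has positive dimension, and $\phi_i$
  contracts a curve in $G_1$. By lemma~\ref{lem:Pn} we have $G_1=G_i$.
  The equivalence relations defined by the $H_i$ are irreducible
  subsets of $G\times G$ which agree over a general point, so they
  coincide. Since $G$ is a single $H$-equivalence class, we conclude
  that $G=G_1$.
\end{proof}

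The first half of the next proof follows Fujita's argument for scrolls
\cite[2.12]{Fuj87}. In the second half, the contact form takes the
place of the relative ampleness which is assumed there.

\begin{prop}\label{prop:bundle}
  If $\dim Y>0$, then $Y$ is smooth of dimension $n+1$, and there is
  an isomorphism $\gamma:X\to\P(T_Y)$ over $Y$ with
  $\gamma^*\O(1)\cong L$ and $\gamma^*\theta_Y=\theta$.
\end{prop}
\begin{proof}
  By theorem~\ref{thm:contraction} and proposition~\ref{prop:fiber},
  all fibers $X_y$ are irreducible of dimension $n$. The integer
  $$
  \int_{\chi(y)}c_1(L)^n=a(y)\int_{X_y}c_1(L)^n
  $$
  depends continuously on $y$ and equals $1$ on a dense set. Hence
  $a(y)=1$ for all $y$.

  Let $x$ be a smooth point of $X_y$. Choose a small polydisc
  $B\times B'\subset\C^n\times\C^{n+1}$ centered at $x$ in which $X_y$
  is $B\times\{0\}$. For all $y'$ in a neighborhood $Y'$ of $y$, the
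  part of the cycle $\chi(y')$ in this polydisc is a branched covering
  of $B$ of degree $a(y)=1$. So $X_{y'}$ meets $S=\{0\}\times B'$ in
  exactly one point. The map $S\cap\phi^{-1}(Y')\to Y'$ is then a
  holomorphic bijection from a manifold onto a normal space, and hence
  biholomorphic. This proves that $Y$ is smooth and that $\phi$ is a
  submersion at $x$.

  The critical set of $\phi$ lies over a proper analytic subset of $Y$
  and contains no fiber. As the fibers are irreducible, it has
  codimension at least two in $X$. The form $\theta$ vanishes on the
  general fiber, since $H^0(\P_n,\Omega^1(1))=0$. Outside the critical
  set we can therefore write
  $$
  \theta=\lambda\circ d\phi,\qquad \lambda:\phi^*T_Y\to L .
  $$
  By Hartogs' theorem $\lambda$ extends to $X$, and it is surjective
  because $\theta$ is. Thus $\lambda$ defines a holomorphic map
  $\gamma:X\to\P(T_Y)$ over $Y$ with $\gamma^*\O(1)\cong L$ and
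  $\gamma^*\theta_Y=\theta$.

  The identity
  $\gamma^*(\theta_Y\wedge(d\theta_Y)^n)=\theta\wedge(d\theta)^n$
  shows that $\gamma$ is a local biholomorphism. It is proper, and so
  it is a covering. Over a general point of $Y$ it restricts to a
  connected covering of $\P_n$. Its degree is therefore one.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
  $(2)\Rightarrow(1)$. If $\dim Y>0$, apply
  proposition~\ref{prop:bundle}. If $Y$ is a point, then $X$ is
  projective by theorem~\ref{thm:contraction} and has Picard number
  one by fact~\ref{fact:numerical}. Since $K_X\cdot\ell_h<0$, it is
  Fano, and so $b_2(X)=1$.

  $(1)\Rightarrow(2)$ and $(1)\Rightarrow(3)$. A Fano manifold
  contains rational curves by Mori's theorem. One of minimal
  anticanonical degree has the required properties.

  In $\P(T_Y)$, consider the lines in the fibers. A cycle close to
  such a line lies over a Stein open subset of $Y$ and has $L$-degree
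  one, so it is again a line in a fiber. These lines therefore form an
  open and closed subset of $\mc C_1(X)$. They are parametrized by a
  Grassmann bundle over $Y$, and their universal curve is proper over
  $X$.

  $(3)\Rightarrow(2)$. Let $\mc Z\subset\mc C_1(X)$ be the compact
  connected component containing $[C]$. The areas of the curves in the
  compact manifold $X$ have a positive lower bound. Hence the number
  of components of a cycle in $\mc Z$, counted with multiplicities, is
  bounded. Among the cycles in $\mc Z$ whose components are all
  rational, choose one, say $z$, for which this number is maximal.

  As $K_X\cdot z=K_X\cdot C<0$, we can write $z=\ell+z'$, where
  $z'\geq0$ and $\ell$ is a rational curve with $K_X\cdot\ell<0$. Let
  $H$ be a maximal family containing $\ell$. All cycles $\ell_h+z'$
  belong to $\mc Z$, so the $\ell_h$ have bounded area. If $w$ is a
  limit of curves $\ell_h$, then its components are rational and
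  $w+z'\in\mc Z$. By the choice of $z$, the cycle $w$ is reduced and
  irreducible. Fact~\ref{fact:gromov} now shows that $H$ is compact.
\end{proof}

\section{Contact manifolds with a pluriclosed metric}
\label{sec:pluriclosed}

In this section all manifolds are compact. We check condition (3) of
theorem~\ref{thm:main}, determine which bases $Y$ occur, and give two
examples.

\subsection{The area of curves}

We write $\ddbar\omega\leq0$ if this form is non-positive on every
complex two-dimensional subspace of every tangent space. The next
lemma is known. We take it from Verbitsky \cite{Ver14}, who applied it
to twistor spaces of four-manifolds; the use of such metrics on cycle
spaces goes back to Ivashkovich \cite{Iva04}. We recall the proof.

\begin{lem}\label{lem:area}
  If a compact manifold $M$ has a Hermitian form with
  $\ddbar\omega\leq 0$, then every connected component $\mc Z$ of
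  $\mc C_1(M)$ is compact.
\end{lem}
\begin{proof}
  By fact~\ref{fact:barlet}, the function $A(z)=\int_z\omega$ is
  continuous on $\mc Z$ and has compact sublevel sets. So it attains
  its minimum. Let $j:\Delta\to\mc Z$ be a holomorphic disc and
  $\Gamma$ the corresponding $2$-cycle in $\Delta\times M$. In the
  sense of currents,
  $$
  \ddbar(A\circ j)=({\rm pr}_\Delta)_*
  \bigl([\Gamma]\wedge{\rm pr}_M^*\,\ddbar\omega\bigr)\leq0 .
  $$
  By the minimum principle, applied on a resolution, $A$ is constant
  on each irreducible component of $\mc Z$ which contains a minimum
  point. As $\mc Z$ is connected, $A$ is constant, and $\mc Z$ is
  compact.
\end{proof}

Together with theorem~\ref{thm:main} this gives:

\begin{cor}\label{cor:plurinegative}
  Let $X$ be a compact contact manifold with a Hermitian form
  satisfying $\ddbar\omega\leq0$. If $K_X\cdot C<0$ for some rational
  curve $C$, then $X$ is Fano with $b_2(X)=1$, or $X\cong\P(T_Y)$ for
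  a compact complex manifold $Y$. \qed
\end{cor}

\subsection{Metrics on projective bundles. Proof of
  theorem~\ref{thm:pluriclosed}}

We adapt Blanchard's argument \cite{Bla56} for K\"ahler metrics.

\begin{lem}\label{lem:descent}
  Let $E$ be a vector bundle of rank $n+1\geq2$ on a compact manifold
  $Y$. Then $\P(E)$ is pluriclosed if and only if $Y$ is.
\end{lem}
\begin{proof}
  Let $p:\P(E)\to Y$ be the projection, and $c$ a Chern form of
  $\O(1)$ which is positive on the fibers. If $\omega_Y$ is a
  pluriclosed Hermitian form, then so is $c+k\,p^*\omega_Y$ for large
  $k$.

  Conversely, let $\omega$ be a pluriclosed Hermitian form on $\P(E)$.
  The projective bundle formula for Aeppli cohomology \cite{Ste21}
  reads
  $$
  H^{1,1}_A(\P(E))=p^*H^{1,1}_A(Y)\oplus\C[c].
  $$
  Taking real parts, we can write
  $\omega=p^*\beta+a\,c+(d\alpha)^{1,1}$. Here $a$ is a real number,
  $\alpha$ is a real $1$-form, and $\beta$ is a real $(1,1)$-form with
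  $\partial\bar\partial\beta=0$. Put $\eta=a\,c+d\alpha$ and
  $\Omega=\eta+p^*\beta$. Then $d\eta=0$ and $\Omega^{1,1}=\omega$.

  Every form on the segment from $\omega$ to $\Omega$ is positive on
  complex lines, hence non-degenerate on all complex subspaces. Thus
  $\Omega^{n+1}$, like $\omega^{n+1}$, is positive on complex
  subspaces of dimension $n+1$. The fiber integral
  $$
  p_*\Omega^{n+1}=p_*\eta^{n+1}+(n+1)(p_*\eta^n)\,\beta
  $$
  therefore has positive $(1,1)$-part. The function $p_*\eta^n$ is
  constant and the form $p_*\eta^{n+1}$ is closed. Since the
  $(1,1)$-part of a closed $2$-form is $\partial\bar\partial$-closed,
  $(p_*\Omega^{n+1})^{1,1}$ is a pluriclosed Hermitian form on $Y$.
\end{proof}

Fano manifolds and the manifolds $\P(T_Y)$ contain rational curves of
negative canonical degree. So theorem~\ref{thm:pluriclosed} follows
from corollary~\ref{cor:plurinegative} and lemma~\ref{lem:descent}.
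\qed

\medskip

Every compact complex surface is pluriclosed \cite{Gau77}, and $\P_3$
is the only Fano contact threefold with $b_2=1$, see
\cite[thm.~1.2]{BP12}. In dimension three the metric assumption is
therefore necessary as well.

\begin{cor}
  A compact contact threefold $X$ is isomorphic to $\P_3$ or to
  $\P(T_S)$ for a compact complex surface $S$ if and only if it is
  pluriclosed and contains a rational curve $C$ with $K_X\cdot C<0$.
  \qed
\end{cor}

\subsection{The assumptions of theorem~\ref{thm:pluriclosed}}

Two classical manifolds show that neither the curve nor the metric can
be dispensed with.

\begin{example}\label{ex:CE}
  Let $X$ be the Calabi--Eckmann threefold, the quotient of
  $(\C^2\setminus0)^2$ by the action $t\cdot(x,y)=(e^tx,e^{it}y)$ of
  $\C$. Let $\xi$ be the generating vector field, and put
  $$
  \sigma=dx_1\wedge dy_1+dx_2\wedge dy_2,\qquad
  \vartheta=\iota_\xi\sigma .
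  $$
  Then $d\vartheta=(1+i)\sigma$, and
  $\vartheta\wedge d\vartheta=\frac{1+i}{2}\,\iota_\xi\sigma^2$ has no
  zero. The kernel of $\vartheta$ is invariant and contains $\xi$, so
  it descends to a contact structure on $X$.

  As a real manifold, $X$ is $S^3\times S^3$. If $\eta_1,\eta_2$ are
  the connection forms of the two Hopf fibrations, then
  $\omega=d\eta_1+d\eta_2+\eta_1\wedge\eta_2$ is a Hermitian form, and
  $\partial\bar\partial\omega$ is a multiple of
  $(d\eta_1)^2+(d\eta_2)^2=0$. Thus $X$ is pluriclosed. Since
  $b_2(X)=0$, it is neither Fano nor a projectivized vector bundle.
\end{example}

\begin{example}\label{ex:twistor}
  Let $X$ be the twistor space of a compact oriented hyperbolic
  four-manifold. It is a contact threefold, see \cite{LeB95}, and it
  is balanced \cite{Mic82}. A twistor line $C$ has
  $T_X|_C\cong\O(2)\oplus\O(1)^{\oplus2}$, so $K_X\cdot C=-4$.

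  The group $\pi_1(X)$ is infinite, so $X$ is not Fano. If $X$ were
  $\P(T_S)$, then the pull-back of $T_S$ to $C$ would be ample. The
  surface $S$ would be rational and $X$ simply connected, which is
  again impossible.
\end{example}

\section{Contact manifolds which are not compact}
\label{sec:open}

A K\"ahler metric alone is not enough in the non-compact case. The
complement of a point in $\P_3$ contains $K_X$-negative rational
curves, but it is not of the form $\P(T_Y)$, since all its curves have
even $L$-degree. The following lemma gives sufficient conditions at
infinity.

\begin{lem}\label{lem:open}
  Let $X$ be a K\"ahler contact manifold containing a rational curve
  $C$ with $K_X\cdot C<0$. Assume that
  \begin{itemize}
  \item[(a)] every rational curve has area at least $\epsilon$, for a
    fixed $\epsilon>0$;
  \item[(b)] for every compact set $Q\subset X$ and every $A>0$, the
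    rational curves of area at most $A$ which meet $Q$ lie in a
    compact subset of $X$.
  \end{itemize}
  Then $X$ satisfies condition {\rm(2)} of theorem~\ref{thm:main}.
\end{lem}
\begin{proof}
  Let $a$ be the infimum of the areas of the $K_X$-negative rational
  curves. Choose such a curve of area less than $a+\epsilon$, and a
  maximal family $H$ containing it. All $\ell_h$ have the same area.

  By (b), fact~\ref{fact:gromov} applies to any sequence of curves
  $\ell_h$ meeting a compact set $Q$. A limit cycle has a
  $K_X$-negative component, whose area is at least $a$. By (a), the
  cycle consists of this component alone, with multiplicity one. So
  the sequence has a subsequence which converges in $H$, and
  $e^{-1}(Q)$ is compact.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:open}]
  In case (1), the monotonicity formula for minimal surfaces gives
  $r,\epsilon>0$ such that every curve has area at least $\epsilon$ in
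  each ball of radius $r$ centered on it. This proves (a). It also
  bounds the diameter of an irreducible curve in terms of its area, so
  that (b) follows from completeness. Now apply lemma~\ref{lem:open}
  and theorem~\ref{thm:main}.

  In case (2), let $u$ be the exhaustion function. It is constant on
  every connected compact analytic set. For large $c$, let $X_c$ be
  the connected component of $\{u<c\}$ which contains $C$. Condition
  (a) holds on $X_c$, since $X_c$ is relatively compact in $X$. A
  rational curve meeting a compact set $Q\subset X_c$ lies in the
  compact set $X_c\cap\{u\leq\max_Qu\}$, so (b) holds too. As $X_c$ is
  not compact, theorem~\ref{thm:main} gives a bundle map
  $p_c:X_c\cong\P(T_{Y_c})\to Y_c$.

  Let $c'>c$. Every fiber of $p_{c'}$ which meets $X_c$ is contained
  in $X_c$. We claim that $p_c$ and $p_{c'}|_{X_c}$ have the same
  fibers.

  Suppose first that a fiber of one map meets a fiber of the other in
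  a set of positive dimension. By lemma~\ref{lem:Pn} these two fibers
  are equal. Then $p_{c'}$ maps the nearby fibers of $p_c$ into a
  Stein open set, and so contracts them. The two vertical tangent
  bundles thus agree on an open set, hence everywhere, and the claim
  holds.

  Otherwise the map $(p_c,p_{c'})$ has finite fibers. It is then an
  immersion on the complement $X^0\subset X_c$ of a proper analytic
  subset. On $X^0$ the two vertical bundles, which are subbundles of
  rank $n$ of $F$, together span $F$. Since $F$ is bracket generating
  and $X^0$ is connected, the Chow--Rashevskii theorem shows that any
  two points of $X^0$ are joined by a chain of arcs lying in fibers of
  the two maps. So $u$ is constant on $X^0$, and hence on the closure
  of $X_c$. This is impossible, because $u<c$ on $X_c$ while $u=c$ on
  its non-empty boundary. The claim is proved.

  It follows that $Y_c$ is an open subset of $Y_{c'}$. The
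  isomorphisms $X_c\cong\P(T_{Y_c})$ are compatible, since by the
  proof of proposition~\ref{prop:bundle} they depend only on $\theta$
  and on the fibration. Taking $Y=\bigcup_cY_c$, we obtain
  $X\cong\P(T_Y)$.
\end{proof}

\end{document}
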